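\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for commutativity preservers]{A short proof of the structure theorem for commutativity preservers in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Phi$ be an additive mapping from a unital complex Banach algebra onto a semisimple one, such that $\Phi(x^2)$ always commutes with $\Phi(x)$. Bre\v{s}ar, Escolano, Peralta, and Villena proved that, if neither algebra has $\mathbb{C}$ or $M_2(\mathbb{C})$ as a quotient, then $\Phi=\lambda\Psi+\zeta$, where $\lambda$ is central and invertible, $\zeta$ is additive and centre-valued, and $\Psi$ is a surjective direct sum of an additive homomorphism and an additive anti-homomorphism. We give a short proof whose only prerequisite is the Jacobson density theorem.
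\end{abstract}
\maketitle

\section{Introduction}

Let $A$ and $B$ be unital complex algebras. Write $[x,y]=xy-yx$ and $x\circ y=xy+yx$, and let $\mathcal{Z}(B)$ be the centre of $B$. A mapping $\Phi\colon A\to B$ that sends commuting pairs to commuting pairs satisfies, in particular,
\begin{equation}\label{hyp}
[\Phi(x^2),\Phi(x)]=0\quad\forall x\in A.
\end{equation}
If $\Phi$ is additive and surjective, the expected conclusion is that
\begin{equation}\label{std}
\Phi(x)=\lambda\Psi(x)+\zeta(x)\quad\forall x\in A,
\end{equation}
with $\lambda\in\mathcal{Z}(B)$ invertible, $\zeta\colon A\to\mathcal{Z}(B)$ additive, and $\Psi$ a \emph{Jordan homomorphism}, that is, an additive mapping that preserves the product $\circ$. None of these mappings is required to be linear or continuous.

Results of this type were obtained by Bre\v{s}ar \cite{B93} for prime algebras and by Bre\v{s}ar and Miers \cite{BM} for von Neumann algebras, and the subject is now part of the theory of functional identities \cite{BCM}. Recently, Bre\v{s}ar, Escolano, Peralta, and Villena \cite[Theorem 2.7]{BEPV} derived \eqref{std} from \eqref{hyp} when $A$ and $B$ are Banach algebras, neither has $\mathbb{C}$ or $M_2(\mathbb{C})$ as a quotient, and $B$ is semisimple. Theirs is the only proof we know of. It treats the primitive quotients of $B$ by means of \cite[Theorem 7.3]{BCM}, and so depends on $d$-free sets and maximal rings of quotients. To return to $B$, it uses Kaplansky's theorem on polynomial identities, a theorem of Gardella and Thiel \cite{GT}, a theorem on the span of the values of a polynomial, and a decomposition theorem for Jordan homomorphisms.

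Our purpose is to prove the same result (Theorem \ref{main}) without any of these tools. There are two simplifications. First, the primitive case reduces to linear algebra: one identity shows that $\Phi(x^2)$ is generically a quadratic polynomial in $\Phi(x)$, and the parallelogram law determines how the coefficients depend on $x$. Second, $\lambda$ and $\zeta$ need not be constructed inside $B$. We let $\Psi$ take values in the product of the primitive quotients of $B$, and compute its range from the equality
\[
A=[[A,A],A]\circ[[A,A],A]
\]
and its counterpart for $B$. The range turns out to be exactly $B$, and the remaining assertions follow in a few lines. The same equality rules out the degenerate alternative in the primitive case.

Several ideas are borrowed. The passage to primitive quotients, and the use of double commutators to remove central terms, are as in \cite{BEPV}. The plan of Proposition \ref{prim} (describe $\Phi(x^2)$, complete the square, and show that the scalar error vanishes) goes back to \cite{B93}; for related work on commuting traces, see \cite{BS}. Lemma \ref{tensor} is a special case of a result of Martindale \cite{Mar}, and Lemma \ref{sign} is a special case of the theorem of Herstein and Smiley \cite{Her,Smi}. Both are proved below. Lemma \ref{span} adapts to Jordan products an argument from Herstein's theory of Lie ideals; for the associative product, see \cite[Lemma 3.2]{GLT} and \cite[Theorem 3.4]{GT}.

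Section \ref{s2} contains the whole proof: first the lemmas, then the primitive case, and finally the theorem.

\section{Main theorem}\label{s2}

A unital algebra $R$ of linear operators on a nonzero complex vector space $V$ is called \emph{dense} if each linear mapping from a finite-dimensional subspace of $V$ into $V$ is the restriction of an element of $R$. The one result we quote is the Jacobson density theorem for Banach algebras \cite[Section 4.2]{Au}.

\begin{theorem}\label{density}
If $P$ is a primitive ideal of a unital complex Banach algebra $A$, then $A/P$ is isomorphic to a dense algebra on a complex vector space $V$.
\end{theorem}

If neither $\mathbb{C}$ nor $M_2(\mathbb{C})$ is a quotient of $A$, then $\dim V\ge3$. Accordingly, \emph{$R$ will always denote a dense algebra on a space $V$ with $\dim V\ge 3$.} We identify $\mathbb{C}$ with $\mathbb{C}1\subseteq R$. Tensor products are algebraic and over $\mathbb{C}$.

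\begin{lemma}\label{tensor}
If $a_1,b_1,\ldots,a_n,b_n\in R$ and $\sum_i a_icb_i=0$ for all $c\in R$, then $\sum_i a_i\otimes b_i=0$.
\end{lemma}

\begin{proof}
We may assume that the $a_i$ are linearly independent. Let $\xi,\eta\in V$ and let $\omega$ be a linear functional on $V$. By density, some $c\in R$ satisfies $cb_i\xi=\omega(b_i\xi)\eta$ for all $i$, so $\sum_i\omega(b_i\xi)a_i\eta=0$. As $\eta$ is arbitrary, $\omega(b_i\xi)=0$ for all $i$. As $\omega$ and $\xi$ are arbitrary, $b_i=0$.
\end{proof}

\begin{lemma}\label{sign}
Let $\psi$ be a Jordan homomorphism from an algebra $A$ onto $R$. Then there is $\sigma\in\{1,-1\}$ such that $\psi([x,y])=\sigma[\psi(x),\psi(y)]$ for all $x,y\in A$.
\end{lemma}

\begin{proof}
Since $2xzx=x\circ(x\circ z)-x^2\circ z$, we have $\psi(xzx)=\psi(x)\psi(z)\psi(x)$. Put $u=\psi([x,y])$ and $v=[\psi(x),\psi(y)]$. Applying $\psi$ to the identity
\[
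[x,y]z[x,y]=(x\circ y)z(x\circ y)-2x(yzy)x-2y(xzx)y
\]
gives $ucu=vcv$ for all $c\in R$. Hence $u\otimes u=v\otimes v$, that is, $u=\pm v$. A group is not the union of two proper subgroups. Therefore, for each $x$ one sign serves for all $y$, and then one sign serves for all $x$.
\end{proof}

For subsets $C,D$ of an algebra, $[C,D]$ and $C\circ D$ are the additive groups generated by the elements $[c,d]$ and $c\circ d$, respectively, where $c\in C$ and $d\in D$. For an algebra $A$ we put
\[
L(A)=[[A,A],A].
\]
The generators of $L(A)$ can be written in terms of the Jordan product:
\begin{equation}\label{double}
[[x,y],z]=x\circ(y\circ z)-y\circ(x\circ z).
\end{equation}

\begin{lemma}\label{pair}
There are $s,t\in L(R)$ such that $[s^2,t]\neq0$ and the six elements $1,s,t,s^2,t^2,s\circ t$ are linearly independent.
\end{lemma}

\begin{proof}
The operators in $R$ leaving a fixed three-dimensional subspace invariant form a unital subalgebra, which restriction maps onto $M_3(\mathbb{C})$. It is thus enough to find such a pair in $L(M_3(\mathbb{C}))$, which contains the matrix units $e_{ij}=[[e_{ii},e_{ij}],e_{jj}]$, $i\ne j$. Take $s=e_{12}+e_{23}$ and $t=e_{21}+e_{32}$. Then $s^2=e_{13}$, $t^2=e_{31}$, $s\circ t=1+e_{22}$, and $[s^2,t]=e_{12}-e_{23}$.
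\end{proof}

\begin{lemma}\label{span}
Let $A$ be a unital complex Banach algebra having neither $\mathbb{C}$ nor $M_2(\mathbb{C})$ as a quotient. Then $A=L(A)\circ L(A)$.
\end{lemma}

\begin{proof}
The linear spaces $L=L(A)$ and $U=L\circ L$ satisfy $[L,A]\subseteq L$ and, by the Leibniz rule, $[U,A]\subseteq U$. Let $h,k\in L$ and $x,y\in A$, and put $w=[h^2,k]\in U$. Since $[h^2,y]=[h,h\circ y]\in L$, we have
\[
w\circ y=[h^2,k\circ y]-k\circ[h^2,y]\in U.
\]
Also $[w,y]\in U$. Thus $wA\subseteq U$, and so $xwy=[x,wy]+wyx\in U$. This shows that $U$ contains the ideal generated by all $[h^2,k]$ with $h,k\in L$. If this ideal were proper, it would lie in a maximal, hence primitive, ideal $P$. As $L$ maps onto $L(A/P)$, this would contradict Lemma \ref{pair} for $R=A/P$.
\end{proof}

We turn to the primitive case.

\begin{proposition}\label{prim}
Let $A$ be as in Lemma \ref{span}, and let $\varphi\colon A\to R$ be a surjective additive mapping satisfying \eqref{hyp}. Then $\alpha\varphi+\beta$ is a Jordan homomorphism for some $\alpha\in\mathbb{C}\setminus\{0\}$ and some additive $\beta\colon A\to\mathbb{C}$.
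\end{proposition}

\begin{proof}
For $a,b\in R$, we write $a\equiv b$ if $a-b\in\mathbb{C}$.

\smallskip
\emph{Step 1. If $a=\varphi(x)$ and $1,a,a^2$ are linearly independent, then $\varphi(x^2)$ lies in their span.}

Linearizing \eqref{hyp} gives
\begin{equation}\label{lin}
[\varphi(x\circ y),\varphi(z)]=[\varphi(x),\varphi(y\circ z)]+[\varphi(y),\varphi(x\circ z)]\quad\forall x,y,z\in A.
\end{equation}
Choose $y$ with $\varphi(y)=a^2$, and put $q=\varphi(x^2)$, $m=\varphi(x\circ y)$, $r=\varphi(y^2)$. Given $c=\varphi(z)\in R$, put $u=\varphi(x\circ z)$ and $v=\varphi(y\circ z)$. For the triples $(x,x,z)$, $(x,y,z)$, and $(y,y,z)$, identity \eqref{lin} yields
\[
[q,c]=[a,u],\qquad [m,c]=[a,v]+[a^2,u],\qquad [r,c]=[a^2,v].
\]
Since $[a^2,w]=a\circ[a,w]$ for every $w$, we can eliminate $u$ and $v$:
\[
a\circ(a\circ[q,c])-a\circ[m,c]+[r,c]=0\quad\forall c\in R.
\]
Expanding and using Lemma \ref{tensor}, we get
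\begin{multline*}
q\otimes a^2+(2aq-m)\otimes a+(a^2q-am+r)\otimes1\\
=a^2\otimes q+a\otimes(2qa-m)+1\otimes(qa^2-ma+r).
\end{multline*}
Apply to the second factor a linear functional that sends $a^2$ to $1$ and vanishes at $a$ and $1$. The left side becomes $q$, and the right side becomes a linear combination of $a^2,a,1$.

\smallskip
\emph{Step 2. There are $\alpha\in\mathbb{C}$ and an additive $\mu\colon A\to\mathbb{C}$ such that}
\begin{equation}\label{quad}
\varphi(x^2)\equiv\alpha\varphi(x)^2+\mu(x)\varphi(x)\quad\forall x\in A.
\end{equation}

Take $s=\varphi(x_0)$ and $t=\varphi(y_0)$ as in Lemma \ref{pair}. Call $x\in A$ \emph{generic} if $1,a,t,a^2,t^2,a\circ t$ are linearly independent, where $a=\varphi(x)$. We shall use the following observation twice.
\begin{itemize}
\item[$(*)$] If $F$ is a biadditive mapping from $A\times A$ to a complex vector space and $F(x,x)=0$ for all generic $x$, then $F(x,x)=0$ for all $x$.
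\end{itemize}
Indeed, let $x\in A$, and take six linear functionals dual to $1,s,t,s^2,t^2,s\circ t$. Their values at the six elements associated with $x_0+nx$, $n\in\mathbb{Z}$, form a matrix whose determinant is a polynomial in $n$, equal to $1$ at $n=0$. So $x_0+nx$ is generic for all but finitely many $n$. The polynomial $F(x_0+nx,x_0+nx)$ is therefore zero, and its coefficient of $n^2$ is $F(x,x)$.

Now let $x$ be generic and $a=\varphi(x)$. For each $z\in\{x,y_0,x+y_0,x-y_0\}$, Step 1 provides unique scalars such that $\varphi(z^2)\equiv\alpha_z\varphi(z)^2+\mu_z\varphi(z)$. Denote them by $\alpha_\pm,\mu_\pm$ for $z=x\pm y_0$, and by $\alpha,\mu_0$ for $z=y_0$. The last two do not depend on $x$. From $(x+y_0)^2+(x-y_0)^2=2x^2+2y_0^2$ we obtain
\begin{multline*}
\alpha_+(a+t)^2+\alpha_-(a-t)^2+\mu_+(a+t)+\mu_-(a-t)\\
\equiv2\alpha_xa^2+2\alpha t^2+2\mu_xa+2\mu_0t.
\end{multline*}
The coefficients of $a\circ t$, $a^2$, and $t^2$ give $\alpha_+=\alpha_-=\alpha_x=\alpha$. Those of $a$ and $t$ give $\mu_+=\mu_x+\mu_0$. Since $x\circ y_0=(x+y_0)^2-x^2-y_0^2$, it follows that
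\[
\varphi(x\circ y_0)\equiv\alpha\,a\circ t+\mu_0a+\mu_xt.
\]
Fix a linear functional $\omega$ on $R$ with $\omega(1)=0$ and $\omega(t)=1$, and define
\[
\mu(z)=\omega\bigl(\varphi(z\circ y_0)-\alpha\varphi(z)\circ t-\mu_0\varphi(z)\bigr)\quad\forall z\in A.
\]
Then $\mu$ is additive and $\mu(x)=\mu_x$ for generic $x$. Thus \eqref{quad} holds for generic $x$. By $(*)$, used with values in $R/\mathbb{C}$, it holds for all $x$.

\smallskip
\emph{Step 3. The scalar $\alpha$ is nonzero.}

Suppose that $\alpha=0$. Linearizing \eqref{quad} then gives
\begin{equation}\label{deg}
\varphi(x\circ z)\equiv\mu(x)\varphi(z)+\mu(z)\varphi(x)\quad\forall x,z\in A.
\end{equation}
Fix $x,y\in A$. Let $\delta$ be the derivation $z\mapsto[[x,y],z]$, and let $W$ be the span of $1,\varphi(x),\varphi(y)$, a proper subspace of $R$. By \eqref{deg}, both $\varphi(x\circ(y\circ z))$ and $\varphi(y\circ(x\circ z))$ lie in $\mu(x)\mu(y)\varphi(z)+W$. Hence $\varphi(\delta(A))\subseteq W$, by \eqref{double}. Applying \eqref{deg} to $\delta(z)\circ z=\delta(z^2)$, we conclude that
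\[
\mu(\delta(z))\varphi(z)\in W\quad\forall z\in A.
\]
So $A$ is the union of the subgroups $\ker(\mu\delta)$ and $\varphi^{-1}(W)$. The second is proper, whence $\mu\delta=0$. As $x$ and $y$ were arbitrary, $\mu$ vanishes on $L(A)$. Now Lemma \ref{span} and \eqref{deg} give $R=\varphi(L(A)\circ L(A))\subseteq\mathbb{C}$, which is absurd.

\smallskip
\emph{Step 4. The mapping $\psi=\alpha\varphi+\frac12\mu$ is a Jordan homomorphism.}

By \eqref{quad}, $\psi(x^2)\equiv\psi(x)^2$, and hence $\psi(x\circ z)\equiv\psi(x)\circ\psi(z)$, for all $x,z\in A$. Let $x$ be generic, put $p=\psi(x)$, and write $\psi(x^2)=p^2+\varepsilon$ with $\varepsilon\in\mathbb{C}$. Since $2x^3=x\circ x^2$, we have $\psi(x^3)=p^3+\varepsilon p+\gamma$ with $\gamma\in\mathbb{C}$. Computing $\psi(x^4)$ from $x^4=(x^2)^2$ and from $2x^4=x\circ x^3$, we find that
\[
p^4+2\varepsilon p^2\equiv p^4+\varepsilon p^2+\gamma p.
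\]
As $\alpha\ne0$, the elements $1,p,p^2$ are linearly independent, so $\varepsilon=0$. By $(*)$, $\psi(x^2)=\psi(x)^2$ for every $x\in A$.
\end{proof}

We can now prove the theorem of Bre\v{s}ar, Escolano, Peralta, and Villena.

\begin{theorem}\label{main}
Suppose that $A$ and $B$ are unital complex Banach algebras, that neither has a quotient isomorphic to $\mathbb{C}$ or $M_2(\mathbb{C})$, and that $B$ is semisimple. Then every surjective additive mapping $\Phi\colon A\to B$ satisfying \eqref{hyp} can be written as
\[
\Phi(x)=\lambda\Psi(x)+\zeta(x)\quad\forall x\in A,
\]
where $\lambda\in\mathcal{Z}(B)$ is invertible, $\zeta\colon A\to\mathcal{Z}(B)$ is additive, and $\Psi\colon A\to B$ is a surjective Jordan homomorphism. Moreover, there is an idempotent $e\in\mathcal{Z}(B)$ such that $e\Psi$ is a homomorphism and $(1-e)\Psi$ is an anti-homomorphism.
\end{theorem}

\begin{proof}
Being semisimple, $B$ is a unital subalgebra of the algebraic direct product $Q=\prod_P B/P$, taken over all primitive ideals $P$ of $B$. Let $\pi_P\colon Q\to B/P$ be the coordinate projections. By Theorem \ref{density}, Proposition \ref{prim} applies to each $\pi_P\Phi$ and provides $\alpha_P$ and $\beta_P$. Then $\alpha=(\alpha_P)$ is an invertible element of $\mathcal{Z}(Q)$, the mapping $\beta=(\beta_P)\colon A\to\mathcal{Z}(Q)$ is additive, and
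\[
\Psi=\alpha\Phi+\beta\colon A\to Q
\]
is a Jordan homomorphism.

We first determine its range. By \eqref{double},
\[
\Psi([[x,y],z])=[[\Psi(x),\Psi(y)],\Psi(z)]=\alpha^3[[\Phi(x),\Phi(y)],\Phi(z)],
\]
so $\Psi(L(A))=\alpha^3L(B)$. Lemma \ref{span}, applied to both $A$ and $B$, gives $\Psi(A)=\alpha^6B$. Since $A\circ A=A$ and $B\circ B=B$, we also have
\[
\alpha^6B=\Psi(A)=\Psi(A)\circ\Psi(A)=\alpha^{12}B.
\]
Cancelling $\alpha^6$ yields $B=\alpha^6B=\Psi(A)$.

Consequently,
\[
L(B)=[[\Psi(A),B],B]=\alpha[[\Phi(A),B],B]=\alpha L(B),
\]
and Lemma \ref{span} gives $B=\alpha B$. Hence both $\alpha$ and $\lambda=\alpha^{-1}$ belong to $B\cap\mathcal{Z}(Q)\subseteq\mathcal{Z}(B)$. So do the values of the additive mapping $\zeta=\Phi-\lambda\Psi=-\lambda\beta$.

Finally, Lemma \ref{sign}, applied to each $\pi_P\Psi$, provides a family of signs $\sigma=(\sigma_P)\in\mathcal{Z}(Q)$ such that $\Psi([x,y])=\sigma[\Psi(x),\Psi(y)]$ for all $x,y\in A$. Thus $\sigma L(B)\subseteq\sigma[B,B]\subseteq B$, and Lemma \ref{span} gives $\sigma B\subseteq B$. Therefore $e=\frac12(1+\sigma)$ is a central idempotent of $B$. From $2xy=x\circ y+[x,y]$ we obtain
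\[
\Psi(xy)=e\Psi(x)\Psi(y)+(1-e)\Psi(y)\Psi(x)\quad\forall x,y\in A,
\]
which is the last assertion.
\end{proof}

\end{document}
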